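# A short construction of the Donaldson–Thomas perverse sheaf

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiem and Li proved that the vanishing cycles of local Chern–Simons functionals glue to a perverse sheaf, and to a polarizable mixed Hodge module, on a moduli space of simple sheaves on a Calabi–Yau threefold. We give a short proof that also constructs the local functionals. It uses no derived algebraic geometry, nonlinear elliptic equations or Seidel–Thomas twists.

## 1. Introduction

### The theorem

Let $Y$ be a smooth connected complex projective threefold with a nowhere vanishing holomorphic 3-form $\Omega$. Let $X$ be an open subspace of the complex analytic moduli space of simple coherent sheaves on $Y$ [AK, KO]. It may be non-reduced or non-Hausdorff. Locally on $X$ there is a flat family $\mathcal G$ which is a universal deformation of each of its fibres $\mathcal G_x$. Any two such families are isomorphic locally on $X$, and $T_xX=\operatorname{Ext}^1(\mathcal G_x,\mathcal G_x)$.

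A *chart* $(V,f)$ consists of a complex manifold $V$, a holomorphic function $f$ with no nonzero critical value, and an identification of the complex space $\operatorname{Crit}(f)$ with an open $U\subset X$. We write $I$ for the ideal of $U$ in $V$. The chart gives the perverse sheaf
$$P_f=\phi_f(\mathbb Q_V[\dim V-1])=\bigl(R\Gamma_{\{\operatorname{Re}f\le0\}}\mathbb Q_V\bigr)[\dim V]\big|_U .$$
Its *stabilisations* are the charts $(V\times\mathbb C^k,\ f+z_1^2+\dots+z_k^2)$.

Let $(V,f)$ and $(W,g)$ be charts containing $x$.

- An *isomorphism at $x$* is a biholomorphic germ $\Phi:(V,x)\to(W,x)$ which is the identity on the complex space $X$ and satisfies $g\circ\Phi=f$. It induces an isomorphism $\Phi_*:P_f\to P_g$ near $x$.
- The charts are *compatible at $x$* if some holomorphic germ $\psi:(V,x)\to(W,x)$ is the identity on $X$ and satisfies $g\circ\psi-f\in I^2$, and the same holds with the two charts exchanged. This is an equivalence relation. They are *compatible* if they are so at every common point.

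A chart is compatible with its stabilisations, by the inclusion and the projection.

Chern–Simons charts, or *CS charts*, are defined in §3. They include the local Chern–Simons functionals of Joyce and Song, and the charts used by Kiem and Li are compatible with them (Remark 3.4).

**Theorem.** *Let $r$ be an integer with $r\ge\dim T_xX$ for all $x\in X$.*

**(a)** *Every $x\in X$ lies in a CS chart of dimension $\dim T_xX$. Any two CS charts are compatible.*

**(b)** *Cover $X$ by $r$-dimensional charts $(V_\alpha,f_\alpha)$ compatible with the CS charts, for example by stabilised CS charts. After refining the cover, the sheaves $P_{f_\alpha}$ glue to a perverse sheaf $P$ on $X$. The transition maps are locally $\pm\Phi_*$, for isomorphisms of charts $\Phi$. Such a gluing is unique up to twisting by a $\{\pm1\}$-local system.*

*If $r>\dim T_xX$ for all $x$, every sign can be taken to be $+$. If $X$ is Hausdorff and paracompact, a single $\Phi$ can be used on the whole of each overlap.*

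**(c)** *The same transition maps glue the mixed Hodge modules of vanishing cycles to a graded-polarizable mixed Hodge module whose underlying perverse sheaf is $P$.*

The main theorem of Kiem and Li [KL] is the case in which $X^{\rm red}$ is of finite type, so that $r$ exists, and carries a tautological family. Their analytic spaces are Hausdorff and paracompact, and (b) is what they call geometric gluing.

Stabilisation does not change the isomorphism class of $P_f$, by the Thom–Sebastiani theorem [Ma]. So, by Lemma 2.2 below, $P$ is locally isomorphic to $P_f$ for CS charts of every dimension, as Joyce and Song asked [JS, Question 5.7].

### Previous proofs

I know of two routes to the theorem.

Kiem and Li reduce to vector bundles by Seidel–Thomas twists and start from the gauge-theoretic charts of Miyajima and Joyce–Song [Mi, JS]. They enlarge and compare these charts using families of nonlinear elliptic equations and spectral perturbation theory.

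The second route puts a $(-1)$-shifted symplectic structure on the derived moduli space [PTVV]. A derived Darboux theorem [BBJ] then gives a d-critical structure [J]. Brav, Bussi, Dupont, Joyce and Szendrői glue the vanishing cycles by developing a theory of stabilisation along embeddings of charts [BBDJS, Theorem 6.9]. Hennion, Holstein and Robalo reprove that step using an $\infty$-stack of Darboux charts [HHR]. This route also gives algebraic statements. The present paper, like [KL], is analytic.

Both routes need a square root of a determinant line bundle. It is supplied by Nekrasov and Okounkov [NO, §6], and in greater generality by Joyce and Upmeier [JU].

### What is new

The contribution is the proof, which is shortened in four places.

1. **Charts.** We write a resolution of the universal sheaf as a family of superconnections and extend the family *arbitrarily* to a minimal ambient manifold. Its Chern–Simons function is already a chart, so no equation has to be solved. This adapts to all coherent sheaves the method of Clemens [C], who treated curves and, following a suggestion of Thomas, vector bundles.

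2. **Comparison.** Compatibility of these charts follows from one explicit gauge transformation (Lemma 3.1). Together with the first step, this replaces the analysis in [KL] and the derived geometry in [PTVV, BBJ].

3. **Signs.** A substitution from Tougeron's implicit function theorem [T] makes the equation $f\circ\Phi=f$ linear. One finite-dimensional lemma then gives both the isomorphisms between charts and their action on vanishing cycles.

4. **Orientation.** Only a continuous square root is needed. So the determinant line has to be compared with a chart only in the limit at the centre of a minimal chart.

Compatibility modulo $I^2$ is Joyce's idea [J]. The statements of Lemmas 2.2 and 2.3 are known [J, BBDJS, KL], as is the idea of proving the second by an isotopy. Proposition 4.1 is the Nekrasov–Okounkov argument. All of these are proved here.

Beyond the existence of $X$, the proof uses only general results: standard coherent sheaf theory and Serre duality, the Morse lemma with parameters, determinants of perfect complexes, and the basic properties of perverse sheaves and mixed Hodge modules.

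## 2. Isomorphisms of charts

Fix a chart $(V,f)$ and coordinates $v$ centred at $x\in U$. Let $p$ be the column of partial derivatives of $f$, and let $H$ be the Hessian at $x$. The germs $V\to V$ that are the identity on $X$ are exactly the maps
$$\mu_B(v)=v+B(v)p(v),$$
where $B$ is a holomorphic germ of square matrices.

Taylor's formula gives $f(v+w)=f(v)+p(v)^Tw+w^TQ(v,w)w$, with $Q$ holomorphic and $Q(0,0)=H/2$. Hence
$$f\circ\mu_B=f+p^TCp,\qquad\text{where}\quad C=B+B^TQ(v,Bp)B. \tag{1}$$

Call a matrix germ $B$ *admissible* if $HB(0)H=0$. In that case $d\mu_B(0)=1+B(0)H$ is unipotent, so $\mu_B$ is biholomorphic.

**Lemma 2.1.** *The map $B\mapsto C$ is a bijection of the vector space of admissible germs onto itself. If $C$ depends holomorphically on a parameter, so does $B$.*

*Proof.* At $v=0$ the map is $\Theta(B)=B+\frac12B^THB$. If $HBH=0$, then $H$ annihilates $B^THB$ on both sides. So $\Theta$ is a bijection on admissible constant matrices, with inverse $C\mapsto C-\frac12C^THC$.

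At such a $B$, the derivative of $\Theta$ on the space of all matrices is $1+\nu$, where
$$\nu(\delta)=\tfrac12(\delta^TG+G^T\delta),\qquad G=HB.$$
Since $G^2=0$, we have $\nu^2(\delta)=\frac14G^T(\delta+\delta^T)G$ and $\nu^3=0$. So $1+\nu$ is invertible, and the implicit function theorem gives the result. ∎

**Lemma 2.2.** *Two charts of the same dimension which are compatible at $x$ are isomorphic at $x$.*

*Proof.* By the Morse lemma with parameters, every chart is isomorphic at $x$ to a stabilisation of a *minimal* chart, meaning one with $T_xV=T_xX$, or equivalently $H=0$. So we may assume that both charts are minimal.

The germ $\psi$ in the definition of compatibility is the identity on $T_xX$, so it is biholomorphic. Write $g\circ\psi=f+p^TCp$. Since $H=0$, the germ $C$ is admissible. Lemma 2.1 gives $g\circ\psi=f\circ\mu_B$, and we take $\Phi=\psi\circ\mu_B^{-1}$. ∎

**Lemma 2.3.** *If $\Phi$ is an automorphism of $(V,f)$ at $x$, then $\det d\Phi_x=\pm1$, and $\Phi_*$ is multiplication by this sign near $x$.*

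*Proof.* Choose coordinates with $f=f_0(u)+z_1^2+\dots+z_k^2$, where $f_0$ has zero Hessian at $0$.

The reflection $z_1\mapsto-z_1$ acts on $P_f$ by $-1$. Indeed, vanishing cycles commute with direct image under the finite quotient map $s=z_1^2$. The invariant part of $P_f$ is therefore the sheaf of vanishing cycles of $f_0+s+z_2^2+\dots+z_k^2$. This function has no critical points, so the invariant part is zero.

Reflections generate $O(k,\mathbb C)$. So the lemma holds for every $\rho\in O(k,\mathbb C)$ acting on the variables $z$.

Now $d\Phi_x$ preserves $H$ and is the identity on $\ker H=T_xX$. It therefore induces some $\rho\in O(k,\mathbb C)$ on $T_xV/\ker H$, and $\det\rho=\det d\Phi_x$. Replacing $\Phi$ by $\rho^{-1}\Phi$, we may assume that $H(d\Phi_x-1)=0$. We must then show that $\Phi_*=1$.

We have $\Phi=\mu_B$ with $B$ admissible, and $p^TCp=0$ by (1). Let $B_t$ correspond to $tC$ under Lemma 2.1. By (1), the maps $\Phi_t=\mu_{B_t}$ form a holomorphic family of automorphisms, with $\Phi_0=\mathrm{id}$ and $\Phi_1=\Phi$.

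For $t$ in a bounded disc $\Delta\supset[0,1]$, these maps are defined on a common neighbourhood of $x$. After shrinking $U$, the map $(v,t)\mapsto(\Phi_t(v),t)$ induces an automorphism of the vanishing cycles of $f$ on $V\times\Delta$, that is, of $\mathrm{pr}^*P_f$ on $U\times\Delta$. Its restriction to $U\times\{t\}$ is $(\Phi_t)_*$. Since $\Delta$ is contractible, $\mathrm{pr}^*$ is fully faithful [KS, §2.7]. Hence $(\Phi_t)_*$ does not depend on $t$. ∎

## 3. Chern–Simons charts

### Superconnections

Let $E$ be a graded smooth complex vector bundle of finite rank on $Y$. Let $\mathcal A(E)$ be the sheaf of $E$-valued $(0,*)$-forms, and put $A=\Gamma(Y,\mathcal A(\operatorname{End}E))$. We use total degrees, Koszul signs and graded commutators.

A *superconnection* is an operator $D$ of degree one on $\mathcal A(E)$ satisfying the Leibniz rule with respect to $\bar\partial$. Superconnections form an affine space over $A^1$. The curvature $F=D^2$ lies in $A^2$ and satisfies $[D,F]=0$. Using the supertrace, put
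$$\tau(\alpha)=\int_Y\Omega\wedge\operatorname{str}\alpha .$$
This functional vanishes on $[A,A]$ and, by Stokes' theorem, on $[D,A]$.

A *family* over a manifold germ $(V,x)$ will mean one that is smooth on $V\times Y$ and holomorphic in $V$. Let $\mathcal C$ be the sheaf of functions of this kind. For an ideal $I=(p_1,\dots,p_m)\subset\mathcal O_{V,x}$, the congruence $\alpha\equiv0 \bmod I$ means that $\alpha=\sum p_i\alpha_i$ for some families $\alpha_i$. By a partition of unity, this can be checked locally on $Y$. For the same reason, every section with coefficients in $\mathcal C/I\mathcal C$ lifts to a family.

Let $D=D_x+a$ be a family of superconnections whose value $D_x$ at $x$ satisfies $D_x^2=0$. Its Chern–Simons function is the holomorphic function
$$\operatorname{cs}(D)=\tau\bigl(\tfrac12a[D_x,a]+\tfrac13a^3\bigr).$$
It vanishes at $x$. Since $F=[D_x,a]+a^2$, its derivative along a tangent vector $w$ of $V$ is
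$$\partial_w\operatorname{cs}(D)=\tau(F\,\partial_wD). \tag{2}$$

We need two further properties.

- **Additivity.** If $D$ is block triangular, then $\operatorname{cs}(D)$ is the sum of the functions of its diagonal blocks. Shifting the grading by one changes the sign of $\operatorname{cs}$. Both are properties of the supertrace.

- **Gauge invariance.** If $\gamma$ is a family of invertible elements of $A^0$, then $\operatorname{cs}(\gamma^{-1}D\gamma)=\operatorname{cs}(D)$. Indeed, with $\xi=(\partial_w\gamma)\gamma^{-1}$, the right side of (2) changes by $\tau(F[D,\xi])=\tau([D,F\xi])=0$.

**Lemma 3.1.** *Suppose that $F\equiv0\bmod I$ and that $[D_x,h]=1$ for some $h\in A^{-1}$. Then $\operatorname{cs}(D)\in I^2$.*

*Proof.* The family $\gamma=Dh+hD_x=1+ah$ is invertible near $x$, and $D\gamma-\gamma D_x=Fh$. Hence
$$\gamma^{-1}D\gamma=D_x+\gamma^{-1}Fh\equiv D_x \mod I.$$
The lemma follows because $\operatorname{cs}$ is gauge invariant and has only quadratic and cubic terms. ∎

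### Presentations

Embed the germ $(X,x)$ in a manifold germ $(V,x)$, with ideal $I$. Since $Y$ is smooth and projective and $\mathcal G$ is flat, $\mathcal G$ has a finite locally free resolution $\mathcal E$ near $\{x\}\times Y$.

A *presentation* is a family $D$ over $V$ of superconnections on a graded bundle $E$, together with a graded isomorphism
$$\mathcal E\otimes_{\mathcal O_{X\times Y}}\mathcal C/I\mathcal C\ \cong\ E\otimes_{C^\infty_Y}\mathcal C/I\mathcal C$$
which carries the total Dolbeault differential $\bar\partial_Y+d_{\mathcal E}$ to $D$ modulo $I$.

Every resolution has a presentation. Take for $E$ the smooth bundle underlying $\mathcal E|_{\{x\}\times Y}$. Local frames give isomorphisms as above locally on $Y$, equal to the identity at $x$. Patch them by a partition of unity. The result is the identity at $x$, so it is invertible nearby. Now lift the transported differential to a family $D$ in any way.

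**Definition.** A chart $(V,f)$ is a *CS chart* if, near each of its critical points, $f=\operatorname{cs}(D)$ for some presentation $D$.

**Proposition 3.2.** *Any two CS charts are compatible.*

*Proof.* Let $(V,f)$ and $(W,g)$ be CS charts at $x$. Extend the identity of $X$ to a germ $\psi:V\to W$. A presentation over $W$ pulls back under $\psi$ to a presentation over $V$. So it suffices to prove that $\operatorname{cs}(D')-\operatorname{cs}(D)\in I^2$ for any two presentations over $V$.

Any two finite locally free resolutions of $\mathcal G$ receive quasi-isomorphisms from a third. We may therefore assume that there is a quasi-isomorphism $u:\mathcal E\to\mathcal E'$. Lift it to a family of bundle maps $\tilde u:E\to E'$, and form the superconnection
$$D''=\begin{pmatrix}-D&0\\ \tilde u&D'\end{pmatrix}\quad\text{on}\quad\mathcal A(E)[1]\oplus\mathcal A(E').$$
By additivity, $\operatorname{cs}(D'')=\operatorname{cs}(D')-\operatorname{cs}(D)$.

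Modulo $I$, the operator $D''$ is the Dolbeault differential of the cone of $u$, so its curvature vanishes modulo $I$. At $x$ this cone is an exact complex of vector bundles. Its Ext algebra, which is the cohomology of $[D''_x,\cdot\,]$, is therefore zero. In particular $1=[D''_x,h]$ for some $h$, and Lemma 3.1 applies. ∎

### Existence of charts

We record three facts about a presentation $D$. Let $\mathfrak m$ be the maximal ideal of $\mathcal O_{V,x}$.

**(i) Duality.** For $y\in X$ near $x$, the complex $(A,[D_y,\cdot\,])$ computes $\operatorname{Ext}^*(\mathcal G_y,\mathcal G_y)$. The form $\tau(\alpha\beta)$ induces the perfect pairing of Serre duality. The words *closed* and *exact* will refer to this complex.

**(ii) Deformations** (compare [FIM]). Let $R$ be a local Artin $\mathbb C$-algebra, and let $D'\in D_y+A^1\otimes\mathfrak m_R$ satisfy $D'^2=0$. Then $(\mathcal A(E)\otimes R,D')$ is a bounded complex of $R$-flat $\mathcal O_Y\otimes R$-modules, and its reduction modulo $\mathfrak m_R$ resolves $\mathcal G_y$. By induction on length, its tensor product with any finite $R$-module has cohomology only in degree zero. So its $\mathcal H^0$ is a flat deformation of $\mathcal G_y$, compatibly with base change.

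For $D'=D_y+\epsilon b$ over the dual numbers, the Kodaira–Spencer class is $[b]$. If $w\in T_yX$, then $D_y+\epsilon\,\partial_wD$ is the Dolbeault differential of the restriction of $\mathcal E$ to $w$. Thus $\partial_wD$ is closed and represents $w$.

**(iii) Curvature.** Let $p_1,\dots,p_m$ be minimal generators of $I$. Since $F\equiv0\bmod I$, we can write $F=\sum p_iF_i$. Then *each $F_i(x)$ is closed*. Indeed, $\sum p_i[D,F_i]=[D,F]=0$. At each point of $Y$ this is a relation among minimal generators, so its coefficients lie in $\mathfrak m$.

**Proposition 3.3.** *Suppose that $\dim V=\dim T_xX$. Then for every presentation $D$, the partial derivatives of $f=\operatorname{cs}(D)$ generate $I$.*

*Proof.* They lie in $I$ by (2). Suppose that they do not generate it. By Nakayama's lemma, we can choose the minimal generators $p_i$ so that all the partial derivatives lie in
$$J=(p_2,\dots,p_m)+\mathfrak mI\subsetneq I .$$
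Reducing (2) modulo $J$ gives $\tau\bigl(F_1(x)\,\partial_wD\bigr)=0$ for all $w\in T_xV=T_xX$. By (i)–(iii), the element $F_1(x)$ is exact, say $F_1(x)=[D_x,b]$. Consequently
$$(D-p_1b)^2=F-p_1[D,b]+p_1^2b^2\equiv0\mod J .$$

Let $k\ge2$. By (ii), the superconnection $D-p_1b$ defines a deformation of $\mathcal G_x$ over $R=\mathcal O_{V,x}/(J+\mathfrak m^k)$. It is classified by a local homomorphism $\mathcal O_{V,x}/I\to R$.

Since $I\subset\mathfrak m^2$, the families $D-p_1b$ and $D$ agree to first order. So this homomorphism is an isomorphism on cotangent spaces, and is therefore surjective. It kills $\mathfrak m^k$, whence
$$\dim_{\mathbb C}\mathcal O_{V,x}/(J+\mathfrak m^k)\ \le\ \dim_{\mathbb C}\mathcal O_{V,x}/(I+\mathfrak m^k).$$
As $J\subset I$, it follows that $J+\mathfrak m^k=I+\mathfrak m^k$ for every $k\ge2$. Krull's intersection theorem gives $J=I$, a contradiction. ∎

After shrinking $V$, the space $\operatorname{Crit}(f)$ is an open subspace $U$ of $X$, and $f$ vanishes at its points. The family $D$ is a presentation at each point of $U$, and by (2) its Chern–Simons function based there is still $f$. So $(V,f)$ is a CS chart. This proves part (a) of the theorem.

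**Remark 3.4 (the charts of Joyce–Song and Kiem–Li).** This remark only matches our definition with theirs.

For vector bundles, the Joyce–Song chart is a manifold $V$ of smooth $\bar\partial$-operators, with $f$ the holomorphic Chern–Simons functional. The operators over $\operatorname{Crit}(f)$ are induced by a universal analytic family of bundles, and this is how $\operatorname{Crit}(f)$ is identified with an open subspace of $X$ [Mi; JS, §9]. So the tautological family of operators on $V$ is a presentation.

For general sheaves, they apply this to the last term $\mathcal E^{-\ell}$ of a resolution of fixed length $\ell$ whose other terms are constant bundles $\mathcal O_Y(-n_i)^{\oplus N_i}$. Give those terms their constant operators and lift the differentials. This is a triangular presentation, with $\operatorname{cs}(D)=(-1)^\ell f$. The fixed sign and any normalising constant can be absorbed into $\Omega$. So the Joyce–Song charts are CS charts.

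Each chart $(V,f)$ constructed by Kiem and Li contains a Joyce–Song chart as a submanifold with the same critical locus. The two are compatible, by the inclusion and any local retraction $\psi$. Indeed $\psi\equiv\mathrm{id}\bmod I$, so $f\circ\psi-f\in I^2$ by (1).

## 4. Orientation

We use the following properties of determinants [KM]. For a bounded complex $K$ of finite-dimensional vector spaces, put $\det K=\bigotimes_q(\det K^q)^{(-1)^q}$.

- There is an isomorphism $\det K\cong\det H^*(K)$, natural for isomorphisms of complexes.
- For a quasi-isomorphism of bounded complexes of holomorphic vector bundles, the resulting isomorphisms of determinants on the fibres vary holomorphically.
- Hence a perfect complex has a determinant line bundle, whose fibres are the determinants of its fibrewise cohomology. Dualising the complex, or shifting it by one, naturally inverts this line bundle.

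From now on we regard line bundles as topological line bundles. Let $\pi$ denote projection along $Y$. The local bundles $\det R\pi_*R\mathcal Hom(\mathcal G,\mathcal G)$ glue to a line bundle $\lambda$ on $X$, with fibres
$$\lambda_y=\det\operatorname{Ext}^*(\mathcal G_y,\mathcal G_y).$$

**Proposition 4.1.** *The line bundle $\lambda$ has a square root.*

*Proof.* We may assume that $X$ is connected. Then $\chi(\mathcal G_x,\mathcal G_y)=\chi(\mathcal G_x,\mathcal G_x)=0$ for all $x,y$, by Serre duality.

Local universal families give local line bundles on $X\times X$ with fibres $\det\operatorname{Ext}^*(\mathcal G_x,\mathcal G_y)$. An automorphism of $\mathcal G_x$ or $\mathcal G_y$ is a scalar $c$, and it acts on this line by $c^{\pm\chi}=1$. So these bundles glue to a line bundle $\Lambda$, whose restriction to the diagonal is $\lambda$. By relative Serre duality, $\Lambda$ is isomorphic to its pullback under the exchange of the two factors.

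The obstruction to a square root of $\lambda$ is $c_1(\lambda)\bmod2\in H^2(X;\mathbb Z/2)$. Since $X$ is locally contractible, sheaf and singular cohomology agree (see [P] for the non-Hausdorff case). It therefore suffices to show that $c_1(\lambda)$ becomes even on every connected finite complex $S$ mapping to $X$.

With integer coefficients, $H^1(S)$ is free, and the Künneth formula gives
$$H^2(S\times S)=(H^2(S)\otimes1)\oplus(1\otimes H^2(S))\oplus(H^1(S)\otimes H^1(S)).$$
The exchange acts on the last summand by $a\otimes b\mapsto-b\otimes a$. So the pullback of the invariant class $c_1(\Lambda)$ has the form
$$u\otimes1+1\otimes u+\sum_i(a_i\otimes b_i-b_i\otimes a_i).$$
Its restriction to the diagonal is $2u+2\sum a_ib_i$. ∎

For a chart $(V,f)$ and a point $y\in U$, let $H_y$ be the Hessian at $y$. Consider the complex
$$K_y=\bigl[\ \mathbb C\xrightarrow{0}T_yV\xrightarrow{H_y}T_y^*V\xrightarrow{0}\mathbb C\ \bigr]$$
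in degrees $0,\dots,3$. Its cohomology groups are $\mathbb C$, $T_yX$, $T_y^*X$ and $\mathbb C$. Simplicity and Serre duality identify them with $\operatorname{Ext}^*(\mathcal G_y,\mathcal G_y)$. We obtain isomorphisms
$$\kappa_y:(\det T_y^*V)^{\otimes2}=\det K_y\longrightarrow\lambda_y .$$
An isomorphism of charts induces an isomorphism of the complexes $K_y$ which is the identity on cohomology. So *isomorphisms of charts commute with $\kappa$*.

**Proposition 4.2.** *For a chart compatible with the CS charts, $\kappa_y$ is continuous in $y$.*

*Proof.* We prove continuity at an arbitrary point $x$. Stabilisation changes $K$ by a quasi-isomorphism of complexes of vector bundles, so it does not affect continuity. By Lemma 2.2, we may therefore use the minimal chart $f=\operatorname{cs}(D)$ at $x$ given by Proposition 3.3. Put $n=\dim V$.

*Step 1: a finite model.* Near $x$, represent $R\pi_*\mathcal End(\mathcal E)$ by a complex $M$ of free modules whose differential vanishes at $x$. Its ranks are $1,n,n,1$. Its first and last differentials vanish at every $y\in U$, because $\operatorname{Ext}^0$ and $\operatorname{Ext}^3$ are one-dimensional.

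Map $\mathcal End(\mathcal E)$ to its Dolbeault complex along $Y$, with coefficients in $\mathcal C/I\mathcal C$. The terms of the latter are $\pi_*$-acyclic, since they admit partitions of unity along $Y$. As $M$ is bounded and finite free, the induced morphism on direct images is represented near $x$ by a chain map. We get chain maps
$$M_y\longrightarrow(A,[D_y,\cdot\,]),$$
holomorphic in $y\in U$, which are quasi-isomorphisms by base change. We omit these maps from the notation.

*Step 2: comparison with $K$.* The pairing $\tau:M^1_y\times M^2_y\to\mathbb C$ is perfect at $x$, and hence nearby. Define $\theta:T_yV\to M^1_y$ by
$$\tau(\theta w\cdot c)=\tau(\partial_wD\cdot c)\qquad\text{for all }c\in M^2_y. \tag{3}$$

If $w\in T_yX$, then $\partial_wD$ is closed. It therefore differs by an exact element from a closed element of $M^1_y$. That element satisfies (3), since every $c\in M_y^2$ is closed, so it equals $\theta w$. Thus
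$$\partial_wD-\theta w\ \text{ is exact for }w\in T_yX. \tag{4}$$
In particular $\theta$ is bijective at $x$, and hence nearby.

Use $\theta$ and $\tau$ to identify $M^1$ with $TV$ and $M^2$ with $T^*V$. Trivialise $M^0$ by the identity endomorphism, and $M^3$ by $\tau$. Then $M_y$ becomes the complex $K_y$ with $H_y$ replaced by the symmetric form
$$H'_y(v,w)=\tau([D,\theta v]\,\theta w).$$
By (4), the kernel of $H_y'$ is $T_yX$, and the two complexes have the same identification of their cohomology with $\operatorname{Ext}^*$. Being symmetric with the same kernel, $H_y$ and $H'_y$ also have the same image.

Let $\delta(y)$ be the determinant of the automorphism $H_yv\mapsto H'_yv$ of this image. Extend this automorphism to $T_y^*V$ so that it induces the identity on the cokernel. This gives an isomorphism $K_y\to M_y$ which is the identity on cohomology and has determinant $\delta(y)$. Hence $\kappa_y$ is $\delta(y)$ times the continuous isomorphism $(\det T^*V)^{\otimes2}=\det M=\lambda$.

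Since $H_x=0$, we have $\delta(x)=1$. It remains to show that $\delta(y)\to1$ as $y\to x$.

*Step 3: the limit.* At $y\in U$ we have $F=0$, so differentiating (2) gives
$$H_y(v,w)=\tau(\partial_vF\cdot\partial_wD).$$
Apply (3) with $c=[D,\theta w]$ and integrate by parts. Since $[D,\partial_vD]=\partial_vF$, we get
$$H'_y(v,w)=\tau(\theta v\,[D,\theta w])=\tau(\partial_vD\,[D,\theta w])=\tau(\partial_vF\cdot\theta w).$$

Choose the minimal generators $p_i$ of $I$ from among the partial derivatives of $f$, and write $F=\sum p_iF_i$. Then
$$(H_y-H'_y)(v,w)=\sum_i(\partial_vp_i)\ \tau\bigl(F_i\,(\partial_wD-\theta w)\bigr).$$
The numbers $\partial_vp_i$ are components of $H_yv$. The second factors are continuous in $y$. They vanish at $x$, where $F_i$ is closed by (iii) and $\partial_wD-\theta w$ is exact by (4).

Thus $H'_y=(1-Z_y)H_y$, for matrices $Z_y$ tending to zero as $y\to x$. The number $\delta(y)$ is the determinant of $1-Z_y$ on the invariant subspace $\operatorname{im}H_y$. It is a product of at most $n$ eigenvalues of $1-Z_y$, so it tends to $1$. ∎

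## 5. Gluing

**Proof of (b).** By Proposition 4.1, fix a line bundle $L$ with $L^{\otimes2}=\lambda$. By Proposition 4.2, after refining the cover we can choose continuous isomorphisms
$$o_\alpha:\det T^*V_\alpha|_{U_\alpha}\to L|_{U_\alpha}\qquad\text{with}\quad o_\alpha^{\otimes2}=\kappa .$$

At each $x\in U_\alpha\cap U_\beta$, Lemma 2.2 provides an isomorphism $\Phi$ from $(V_\alpha,f_\alpha)$ to $(V_\beta,f_\beta)$. Define $\varepsilon(\Phi)$ by
$$o_\alpha\circ\Phi^*=\varepsilon(\Phi)\,o_\beta .$$
This function is continuous, and its square is $1$ because $\Phi$ commutes with $\kappa$. So it is a constant sign near $x$. It is multiplicative under composition, and it equals $\det d\Phi_x$ when $\alpha=\beta$.

By Lemma 2.3, the germ
$$\sigma_{\alpha\beta}=\varepsilon(\Phi)\,\Phi_*:\ P_{f_\alpha}\to P_{f_\beta}$$
is therefore independent of $\Phi$. These germs satisfy the cocycle condition, since $\sigma_{\alpha\gamma}$ can be computed from a composite $V_\alpha\to V_\beta\to V_\gamma$. Perverse sheaves and their morphisms glue over open covers [BBD, §2.1]. So the germs define isomorphisms on the overlaps, and these define $P$.

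By Lemma 2.3 again, any other transition maps that are locally $\pm\Phi_*$ differ from the $\sigma_{\alpha\beta}$ by a $\{\pm1\}$-valued cocycle. This proves uniqueness.

If $r>\dim T_xX$, each chart has a reflection at $x$, as in the proof of Lemma 2.3. Composing $\Phi$ with it if necessary makes $\varepsilon(\Phi)=1$.

Finally, suppose that $X$ is Hausdorff and paracompact. Take the cover locally finite, and choose an open cover $\{U'_\alpha\}$ with $\overline{U'_\alpha}\subset U_\alpha$. Each $x$ has a neighbourhood $N_x$ that meets $U'_\alpha$ only for the finitely many $\alpha$ with $x\in\overline{U'_\alpha}$. Shrink $N_x$ so that, for each pair of these indices, $\sigma_{\alpha\beta}$ is given on all of $N_x$ by a single $\Phi$ and a single sign. The refinement $\{N_x\cap U'_\alpha\}$ then has the required property. ∎

**Proof of (c).** We use two facts from Saito's theory on complex spaces [S1, §5; S2, §§2–3].

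- The sheaf $P_f$ underlies the mixed Hodge module $\mathcal M_f$ of vanishing cycles of $\mathbb Q_V^H[\dim V]$. Its weight-graded pieces have polarizations, obtained from the standard polarization of $\mathbb Q_V^H[\dim V]$ and the Lefschetz decomposition for the logarithm of the unipotent monodromy. These constructions are natural under biholomorphisms preserving $f$.

- Mixed Hodge modules and their morphisms glue over open covers, and the functor to perverse sheaves is faithful. Whether a given pairing is a polarization is a local condition.

By the first fact, each germ $\varepsilon(\Phi)\Phi_*$ lifts to an isomorphism $\mathcal M_{f_\alpha}\to\mathcal M_{f_\beta}$. By faithfulness, the lifts are independent of $\Phi$ and satisfy the cocycle condition. So the $\mathcal M_{f_\alpha}$ glue to a mixed Hodge module $\mathcal M$ with underlying perverse sheaf $P$.

Since $\varepsilon(\Phi)^2=1$, the transition maps preserve the polarizations. These therefore glue to polarizations of the graded pieces of $\mathcal M$. ∎
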